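\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\des}{\operatorname{des}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Homotopy type of the $h$-complex of a Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-complex of a Boolean algebra is shown to be homotopy equivalent to a wedge of spheres, with the spheres indexed by an explicit set of permutations. This determines all of its integral homology, for which Hersh had found the range of nonvanishing. The same permutations are the critical cells of a perfect discrete Morse function. The Morse function extends to geometric lattices and to supersolvable lattices with nowhere-zero M\"obius function, where it gives the connectivity bound that Hersh asked for.
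\end{abstract}

\maketitle

\section{Introduction.}

Each step of a shelling contributes a unique minimal new face. When these faces form a subcomplex, that subcomplex is the \emph{$h$-complex} of the shelling, in the terminology of Edelman and Reiner \cite{ER}. The basic example is the $h$-complex $\Delta_n$ for the lexicographic shelling of the proper part of the Boolean algebra $B_n$. It has one face for each permutation $w\in S_n$, of dimension $\des(w)-1$, where $\des$ counts descents. Edelman and Reiner conjectured the following result, which was proved in \cite{He} with the nonvanishing half credited to Reiner.

\begin{theorem}[Hersh]\label{hersh}
$\tilde H_i(\Delta_n,\mathbb Z)\neq 0$ exactly when $\frac{n-4}{3}\le i\le\frac{2n-5}{3}$.
\end{theorem}

This leaves open the ranks of the groups, the presence of torsion, and the homotopy type. We know of no later work on these problems, and we settle all three. The answer involves the following permutations.

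\begin{definition}\label{critical}
Let $w=w_1\cdots w_m$ be a word of distinct real numbers, and let $-\infty\le l\le h\le\infty$, where $l,h$ are not letters of $w$. Call $w$ \emph{$(l,h)$-critical} if $l<w_1<h$ and either $m=1$ or one of the following holds:
\begin{itemize}
\item[(U)] $w_2\cdots w_m$ is $(h,\infty)$-critical;
\item[(D)] $w_2\cdots w_m$ is $(-\infty,l)$-critical;
\item[(P)] $m\ge3$, $l<w_2<h$, and $w_3\cdots w_m$ is $(a,c)$-critical, where $a=\min(w_1,w_2)$ and $c=\max(w_1,w_2)$.
\end{itemize}
A permutation is \emph{critical} if it is $(-\infty,\infty)$-critical.
\end{definition}

For instance, the critical permutations in $S_3$ are $132$ and $312$, and those in $S_4$ are $1324$, $3124$, $2431$ and $4231$. Here is our main result.

\begin{theorem}\label{main}
For $n\ge2$,
$$\Delta_n\simeq\bigvee_{w\in S_n\text{ critical}}S^{\,\des(w)-1}.$$
In particular, $\tilde H_i(\Delta_n,\mathbb Z)$ is free abelian, and its rank is the number of critical permutations in $S_n$ with $i+1$ descents.
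\end{theorem}

The proof occupies Sections~\ref{setup-sec}--\ref{type-sec}, and it uses neither Theorem~\ref{hersh} nor the Alexander duality theorem of \cite{ER}. Section~\ref{betti-sec} derives a recurrence for the Betti numbers and recovers Theorem~\ref{hersh}. It also explains the symmetry of the Betti numbers by an involution, answering a question from \cite{ER} which is repeated in \cite{He}.

Section~\ref{match-sec} constructs an acyclic matching whose unmatched faces are the critical permutations. These therefore index a homology basis of the kind sought in \cite[Question 6.3]{He}. The idea of matching at the lowest available position comes from \cite{He}, but our rule is different. It applies to many other posets, and in Section~\ref{lattice-sec} it answers \cite[Question 7.1]{He} affirmatively:

\begin{theorem}\label{lattices}
Let $L$ be a finite lattice of rank $n\ge3$ which is either
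\begin{enumerate}
\item supersolvable, with M\"obius function nonzero on every interval, and labelled by means of an $M$-chain, or
\item geometric, and labelled by means of any ordering of its atoms.
\end{enumerate}
Then the $h$-complex of $L$ is $\lfloor\frac{n-5}{3}\rfloor$-connected. In case (1) it has $\Delta_n$ as a retract, so the bound is exact for every such $L$.
\end{theorem}

We end the introduction with conventions and standard facts; see \cite{Bj2,Br} for background. We distinguish the \emph{void} complex, which has no faces, from the complex $\{\emptyset\}$. A cone over the void complex is void. Write $\Sigma$ for unreduced suspension, so that $\Sigma\{\emptyset\}=S^0$. The suspension of the void complex and the empty wedge are both taken to be a point. All complexes are finite.

\begin{itemize}
\item[(T1)] Suppose $X$ is nonempty, $A$ is contractible, and the inclusion of $N=X\cap A$ into $X$ is null-homotopic (we allow $N=\{\emptyset\}$). Then $X$ is a retract of $X\cup A$, and $X\cup A\simeq X\vee\Sigma N$. The wedge point lies in the component of $X$ containing $N$.
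\item[(T2)] If a nonempty subcomplex $Y$ is a retract of $X$, then $\Sigma X\simeq\Sigma Y\vee\Sigma(X/Y)$. Indeed, $\Sigma X$ is the cofibre of the connecting map $X/Y\to\Sigma Y$, and the retraction shows that this map is null-homotopic.
\item[(T3)] (Gluing lemma.) Consider a map between two diagrams of the form $X\leftarrow N\hookrightarrow A$, in which the right-hand arrows are inclusions of subcomplexes. If it is a homotopy equivalence on all three terms, then it induces a homotopy equivalence of pushouts.
\end{itemize}

\section{Covering the $h$-complex by cones}\label{setup-sec}

This section fixes notation and breaks the $h$-complex into pieces according to the first two letters of a permutation.

Let $S$ be a nonempty finite set of real numbers, called \emph{letters}. An ordered partition $B_1|\cdots|B_k$ of $S$ stands for the simplex with vertices $V_j=B_1\cup\dots\cup B_j$ for $1\le j<k$. Deleting a vertex merges two adjacent blocks, and the one-block partition is the empty face. Let $\Delta(S)$ be the complex of ordered partitions satisfying
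$$\max B_j>\min B_{j+1}\qquad(1\le j<k).$$
Then $\Delta_n=\Delta(\{1,\dots,n\})$. Listing each block in increasing order identifies the faces with the orderings $w=w_1w_2\cdots$ of $S$, with bars at the descents. We use the two descriptions interchangeably.

The faces with $w_1<h$ form a subcomplex $\Delta_{<h}(S)$. For $l\le h$ not in $S$, take a new vertex $v$ and put
$$\Gamma(S;l,h)=\Delta_{<h}(S)\cup\bigl(v*\Delta_{<l}(S)\bigr),\qquad Z(S;l,h)=\Sigma\,\Gamma(S;l,h).$$
Thus $\Gamma(S;l,h)\simeq\Delta_{<h}(S)/\Delta_{<l}(S)$ if $S$ has a letter below $l$, and $\Gamma(S;l,h)=\Delta_{<h}(S)$ otherwise.

For $\tau\in\Delta(S\setminus\{x\})$, let $x\tau$ be obtained by adding $x$ to the first block of $\tau$. The map $\tau\mapsto x\tau$ is a simplicial embedding into $\Delta(S)$. We write $ac\tau$ when two letters $a,c$ are added, and $x|\tau$ when $\{x\}$ is placed in front as a new block.

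Now assume $|S|\ge3$. The \emph{head} of a face $w$ is the pair $(\max(w_1,w_2),\min(w_1,w_2))$. Heads are ordered lexicographically. For letters $a<c$, let $T=S\setminus\{a,c\}$ and define subcomplexes of $\Delta(S)$ by
\begin{align*}
A_{ca}&=\{\,ac\tau,\ c|a\tau\ :\ \tau\in\Delta(T)\,\},\\
N_{ca}&=\{\,ac\tau:\tau\in\Delta_{<c}(T)\,\}\cup\{\,c|a\tau:\tau\in\Delta_{<a}(T)\,\},\\
A'_{ca}&=N_{ca}\cup\{\,ac|\tau:\tau\in\Delta_{<c}(T)\,\}\cup\{\,c|a|\tau:\tau\in\Delta_{<a}(T)\,\}.
\end{align*}
Here $A_{ca}$ is a cone with apex $\{c\}$, and $A'_{ca}$ is the cone over $N_{ca}$ with apex $\{a,c\}$. Letting $\{c\}$ play the role of $v$ gives
\begin{equation}\label{link}
N_{ca}\cong\Gamma(T;a,c).
\end{equation}
This complex is void only for the least head, where $a,c$ are the two smallest letters.

\begin{lemma}\label{heads}
Passing to a subface increases neither coordinate of the head. The faces with head $(c,a)$ and $w_2<w_3$ are those of $A_{ca}\setminus N_{ca}$, and the faces with head $(c,a)$ and $w_2>w_3$ are those of $A'_{ca}\setminus N_{ca}$. Every face of $N_{ca}$ has head less than $(c,a)$ and satisfies $w_2<w_3$.
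\end{lemma}

\begin{proof}
If $|B_1|\ge2$, the head consists of the two smallest letters of $B_1$, and merging blocks can only enlarge $B_1$. If $B_1=\{c\}$, the head is $(c,\min B_2)$. A merge then either keeps $B_1$ and does not shrink $B_2$, or produces a first block containing both letters of the head. This proves the first claim.

Next let $b$ be the first letter of $\tau\in\Delta(T)$. The faces with head $(c,a)$ are $ac\tau$ for $b>c$, $c|a\tau$ for $b>a$, $ac|\tau$ for $b<c$, and $c|a|\tau$ for $b<a$. This gives the second claim. Finally, $ac\tau$ has two letters below $c$ in its first block when $b<c$, while $c|a\tau$ has head $(c,b)$ when $b<a$. Neither face has a vertex of size two.
\end{proof}

Let $K$ be the subcomplex of faces with $w_2<w_3$, that is, with no vertex of size two. Let $K_{<ca}$ consist of the faces of $K$ with head less than $(c,a)$. By Lemma~\ref{heads}, $K$ is the union of the cones $A_{ca}$, the complex $K_{<ca}$ is the union of those preceding $A_{ca}$, and $A_{ca}\cap K_{<ca}=N_{ca}$.

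\section{Triviality of the attaching maps}\label{null-sec}

We now come to the main step in the proof of Theorem~\ref{main}.

\begin{theorem}\label{null}
For every head $(c,a)$ other than the least, the inclusion $N_{ca}\to K_{<ca}$ is null-homotopic.
\end{theorem}

\begin{proof}
Let $E_{ca}$ be the intersection of $K_{<ca}$ with the union of all cones $A_{xy}$ having $(x,y)\ge(c,a)$. Proposition~\ref{retract} below shows that $E_{ca}$ retracts onto $N_{ca}$. Lemma~\ref{chain}, applied to the cones $A_{ca}$ in lexicographic order, then gives the result.
\end{proof}

The retraction comes from an operation resembling Schensted's bumping. Fix $t\in S$. For a set $V\subseteq S$ containing a letter $\ge t$, let $\rho_t(V)$ be obtained by deleting the smallest such letter from $V$. The map $\rho_t$ preserves inclusions, lowers cardinality by one, and sends $S$ to $S\setminus\{t\}$.

\begin{lemma}\label{bump}
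Let $\sigma=B_1|\cdots|B_k\in\Delta(S)$. Suppose that $B_1$ contains a letter $x\ge t$ such that $(B_1\setminus\{x\})|B_2|\cdots|B_k$ is a face of $\Delta(S\setminus\{x\})$. Then applying $\rho_t$ to the vertices of $\sigma$ yields a face $\rho_t\sigma$ of $\Delta(S\setminus\{t\})$.
\end{lemma}

\begin{proof}
Let $m_j$ be the smallest letter $\ge t$ in $V_j=B_1\cup\dots\cup B_j$, so that $x\ge m_1\ge\dots\ge m_k=t$. The first block of $\rho_t\sigma$ is $B'_1=B_1\setminus\{m_1\}$. For $j\ge2$, its block $B'_j$ equals $B_j$ if $m_j=m_{j-1}$. Otherwise $B'_j$ is obtained from $B_j$ by replacing $m_j$ with the larger letter $m_{j-1}$. Hence $\max B'_j\ge\max B_j$ for $j\ge2$, and $\max B_1'\ge\max(B_1\setminus\{x\})$. It follows that
$$\max B'_j>\min B_{j+1}\qquad(1\le j<k).$$
If $\min B_{j+1}\in B'_{j+1}$, this gives $\max B'_j>\min B'_{j+1}$. If not, then $\min B_{j+1}=m_{j+1}\ge t$ and $m_j\in B'_{j+1}$. In that case $\max B'_j$ is a letter of $V_j\setminus\{m_j\}$ which exceeds $t$, so $\max B'_j>m_j\ge\min B'_{j+1}$.
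\end{proof}

\begin{proposition}\label{retract}
For every head $(c,a)$ other than the least, $N_{ca}$ is a retract of $E_{ca}$.
\end{proposition}

\begin{proof}
Write $E=E_{ca}$, $N=N_{ca}$ and $T=S\setminus\{a,c\}$. Let $E'$ consist of the faces of $E$ with $\min(w_1,w_2)<a$. Let $F$ consist of the faces $B_1|\cdots|B_k$ of $E$ such that
\begin{enumerate}
\item $B_1$ contains at least two letters of the interval $[a,c)$, and
\item $B_1$ contains a letter $x\ge c$ with $(B_1\setminus\{x\})|B_2|\cdots|B_k\in\Delta(S\setminus\{x\})$.
\end{enumerate}
Both are subcomplexes, the first by Lemma~\ref{heads} and the second because (1) and (2) survive the merging of blocks.

We claim that $E=E'\cup F$. Let $\sigma\in E\setminus E'$ have head $(c',a')$. Since $(c',a')<(c,a)$ and $a'\ge a$, we have $a\le a'<c'<c$. Also $\sigma\in A_{xy}$ for some $x\ge c$. The first letter of $\sigma$ is less than $x$, so $\sigma=xy\tau$ for some $\tau$. Its first block has at least three letters, hence contains $a'$ and $c'$. Removing $x$ from that block leaves the face $y\tau$. Thus $\sigma\in F$.

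For $\sigma\in F$, Lemma~\ref{bump} shows that $\rho_c\sigma\in\Delta(S\setminus\{c\})$. The first block of $\rho_c\sigma$ still contains two letters of $[a,c)$. Removing the smaller of them does not change the maximum of that block. So Lemma~\ref{bump} applies again and gives $\rho_a\rho_c\sigma\in\Delta(T)$. The first block of this face retains a letter of $[a,c)$, as well as every letter of $B_1$ below $a$. Therefore
$$r(V)=\rho_a\rho_c(V)\cup\{a,c\}$$
defines a simplicial map $r:F\to N$. It carries $F\cap E'$ into
$$N'=N\cap E'=\{\,ac\tau,\ c|a\tau\ :\ \tau\in\Delta_{<a}(T)\,\}.$$
Every vertex of $F\cap N$ contains $a$ and $c$, so is fixed by $r$. We may thus extend $r$ to $F\cup N$ by the identity on $N$.

If $a=\min S$, then $E'$ is void and we are done. Otherwise $N'$ is a cone with apex $\{c\}$. The restriction $r:(F\cup N)\cap E'\to N'$ then extends continuously over $E'$, which completes the retraction.
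\end{proof}

It remains to turn these retractions into null-homotopies. The proof uses a variant of the usual replacement of a union by a homotopy colimit.

\begin{lemma}\label{chain}
Let a simplicial complex $K$ be the union of contractible subcomplexes $A_1,\dots,A_k$, and put $K_i=A_1\cup\dots\cup A_i$. Suppose that for each $i\ge2$ there is a retraction $r_i$ of $E_i=K_{i-1}\cap(A_i\cup\dots\cup A_k)$ onto $N_i=K_{i-1}\cap A_i$. Then every inclusion $N_i\to K_{i-1}$ is null-homotopic.
\end{lemma}

\begin{proof}
Subdivide the interval $[1,k]$ at the integers. We first note:
\begin{itemize}
\item[$(*)$] If $W$ is a subcomplex of $K\times[1,k]$ whose nonempty fibres over $K$ are intervals, then the projection of $W$ onto its image in $K$ is a homotopy equivalence.
\end{itemize}
Indeed, fibres can only grow on passing to a subface. So the preimage of a closed simplex $\sigma$ of the image deformation retracts to $\sigma\times\{s\}$, for any $s$ in the fibre over the interior of $\sigma$. Quillen's fibre lemma \cite{Qu}, applied to the face posets, gives $(*)$.

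For $p\in K$, let $\alpha(p)$ and $\omega(p)$ be the least and greatest $j$ with $p\in A_j$. Put
$$W_i=\{(p,s):\alpha(p)\le s\le\min(\omega(p),i)\}.$$
This is a subcomplex with image $K_i$. Its part with $j-1<s<j\le i$ is $E_j\times(j-1,j)$.

Build a space $Y_i$ from points $o_1,\dots,o_i$ and cylinders $N_j\times[j-1,j]$, $2\le j\le i$, by collapsing the ends of the $j$-th cylinder to $o_{j-1}$ and $o_j$. Define a continuous map $f:W_k\to Y_k$ by
$$f(p,j)=o_j\ \text{ for integers }j,\qquad f(p,s)=(r_j(p),s)\ \text{ for }j-1<s<j.$$
We show by induction that $f:W_i\to Y_i$ is a homotopy equivalence. For $i=1$, both spaces are contractible.

For $i\ge2$, consider the contractible complex
$$Q=(N_i\times[i-1,i])\cup(A_i\times\{i\}),$$
which meets $W_{i-1}$ in $N_i\times\{i-1\}$. Both $W_{i-1}\cup Q$ and $W_i$ project onto $K_i$ with interval fibres. By $(*)$, the inclusion of the first in the second is a homotopy equivalence. Now $Y_i$ is the pushout of $Y_{i-1}\leftarrow N_i\hookrightarrow CN_i$, where the left map is constant and $CN_i$ is the cone with apex $o_i$. Since $r_i$ fixes $N_i$, the restriction of $f$ to $W_{i-1}\cup Q$ is induced by three maps: $f:W_{i-1}\to Y_{i-1}$, the identity of $N_i$, and a map $Q\to CN_i$ of contractible spaces. By (T3) it is a homotopy equivalence, which completes the induction.

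Finally, the homotopy equivalence $f:W_{i-1}\to Y_{i-1}$ is constant on $N_i\times\{i-1\}$. Hence the inclusion $N_i\times\{i-1\}\to W_{i-1}$ is null-homotopic. Projecting to $K_{i-1}$ proves the lemma.
\end{proof}

\section{The homotopy type of $\Delta_n$}\label{type-sec}

This section deduces Theorem~\ref{main} from a relative version, which lends itself to induction. In Definition~\ref{critical}, a step (U) contributes no descent and a step (D) contributes one. A step (P) also contributes exactly one, because $w_3$ lies between $w_1$ and $w_2$.

\begin{theorem}\label{relative}
$Z(S;l,h)\simeq\bigvee_w S^{\,\des(w)}$, where $w$ ranges over the $(l,h)$-critical orderings of $S$.
\end{theorem}

\begin{proof}
Put $I=S\cap(l,h)$ and $\Gamma=\Gamma(S;l,h)$. If $I$ is empty, then $\Gamma$ is void or a cone, and there are no critical words. So assume $I\neq\emptyset$.

If $|S|=1$, then $\Gamma=\{\emptyset\}$ and there is one critical word. If $S=\{1,2\}$, then for $I=\{1\},\{2\},\{1,2\}$ the complex $\Gamma$ is respectively $\{\emptyset\}$, two points, and one point. The critical words are respectively $12$, $21$, and none. The theorem holds in these cases.

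For $|S|\ge3$, it suffices by induction to prove that
\begin{equation}\label{split}
\begin{split}
Z(S;l,h)\simeq{}&\bigvee_{x\in I}Z(S\setminus\{x\};h,\infty)\ \vee\ \bigvee_{x\in I}\Sigma Z(S\setminus\{x\};-\infty,l)\\
&\vee\bigvee_{\substack{a,c\in I\\ a<c}}\bigl(\Sigma Z(S\setminus\{a,c\};a,c)\vee\Sigma Z(S\setminus\{a,c\};a,c)\bigr).
\end{split}
\end{equation}
The three groups of summands correspond to (U), (D) and (P), and the two copies in the last group correspond to the two orders of $a,c$.

If $I=\{x\}$ with $x=\min S$, then $\tau\mapsto x\tau$ is an isomorphism from $\Gamma(S\setminus\{x\};h,\infty)=\Delta(S\setminus\{x\})$ onto $\Gamma$, and \eqref{split} is clear. So assume that $S$ has at least two letters below $h$. Let $\Gamma_1\subseteq\Gamma$ be the subcomplex formed by $v*\Delta_{<l}(S)$ and all faces with $w_1,w_2<h$.

\smallskip
\emph{Step 1: the homotopy type of $\Gamma_1$.}
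Begin with the cone $v*\Delta_{<l}(S)$. For each $x\in I$, attach the cone
$$D_x=\{\,x\tau,\ x|\tau\ :\ \tau\in\Delta_{<l}(S\setminus\{x\})\,\}.$$
Its new faces are those with $w_1=x$ and $w_2<l$. It is attached along a copy of $\Delta_{<l}(S\setminus\{x\})$ lying inside the first cone. By (T1), it contributes a wedge summand $Z(S\setminus\{x\};-\infty,l)$.

Next run through the heads $(c,a)$ with $a,c\in I$ in lexicographic order, attaching $A_{ca}$ and then $A'_{ca}$. When $(c,a)$ is reached, every face with a smaller head is present, and no face with head $(c,a)$ is present. By Lemma~\ref{heads}, both cones are attached along $N_{ca}$. This lies in $K_{<ca}$, which is already present, so both attaching maps are null-homotopic by Theorem~\ref{null}. By (T1) and \eqref{link}, each cone contributes a wedge summand $Z(S\setminus\{a,c\};a,c)$.

If $S$ has no letter below $l$, then $v*\Delta_{<l}(S)$ and the $D_x$ are void. The construction then starts from the cone $A_{ca}$ of the least head, and the summands belonging to void complexes are points. In either case we arrive at $\Gamma_1$. Hence $\Sigma\Gamma_1$ is the wedge of the second and third groups in \eqref{split}. The positions of the wedge points do not matter after suspending.

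\smallskip
\emph{Step 2: $\Gamma_1$ is a retract of $\Gamma$.}
Continue the construction beyond $\Gamma_1$. First attach $D_x$ for all $x>h$. Then attach $A_{ca}$ and $A'_{ca}$ for all heads with $a>l$ and $c>h$, in lexicographic order. The result is $\Gamma(S;l,\infty)$. As in Step 1, every attaching map is null-homotopic, so (T1) shows that $\Gamma(S;l,\infty)$ retracts onto $\Gamma_1$. Restrict this retraction to $\Gamma$.

\smallskip
\emph{Step 3: the quotient.}
The faces of $\Gamma\setminus\Gamma_1$ are those with $w_1\in I$ and $w_2>h$. They are the faces $x\tau$ with $x\in I$ and $\tau\in\Delta(S\setminus\{x\})\setminus\Delta_{<h}(S\setminus\{x\})$. On the other hand, $x\tau\in\Gamma_1$ whenever $\tau\in\Delta_{<h}(S\setminus\{x\})$, and this last complex is not void. Therefore
$$\Gamma/\Gamma_1\cong\bigvee_{x\in I}\Delta(S\setminus\{x\})/\Delta_{<h}(S\setminus\{x\})\simeq\bigvee_{x\in I}\Gamma(S\setminus\{x\};h,\infty).$$
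Together with (T2) and Steps 1 and 2, this proves \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $\Delta_2$ is a point, and $S_2$ has no critical permutations. Let $n\ge3$, and take $S=\{1,\dots,n\}$, $l=-\infty$ and $h=\infty$ above. Then $\Gamma_1=\Delta_n$, and Step 1 involves no suspension of $\Gamma_1$. It shows that $\Delta_n$ is obtained from a point, up to homotopy, by wedging on two copies of $Z(S\setminus\{a,c\};a,c)$ for each $a<c$.

By Theorem~\ref{relative}, each copy is a wedge of spheres $S^{\des(u)}$, one for each $(a,c)$-critical ordering $u$ of $S\setminus\{a,c\}$. The critical permutations in $S_n$ are exactly the words $acu$ and $cau$, and each of these has $\des(u)+1$ descents.

It remains to check that the wedge points cause no ambiguity. A critical word with at least three letters has a descent, since two steps (U) cannot be consecutive. So for $n\ge5$ all the summands are connected. For $n=3$ we get three points. For $n=4$ we get two copies of $S^0$ from $N_{31}$ and two circles from $N_{42}$. Both circles lie in the component containing $N_{42}$, so $\Delta_4\simeq S^0\vee S^0\vee S^1\vee S^1$.
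\end{proof}

\section{Betti numbers}\label{betti-sec}

This section extracts numerical information from Theorem~\ref{main}. Write $\beta_i(\Delta_n)$ for the reduced Betti numbers.

\begin{corollary}\label{recurrence}
Define polynomials $z_m(i,j)$ in $t$, for $1\le i\le j\le m$, by $z_1(1,1)=1$ and, for $m\ge2$,
$$z_m(i,j)=(j-i+1)\bigl(z_{m-1}(j,m-1)+t\,z_{m-1}(1,i-1)\bigr)+2t\sum_{i\le a<c\le j}z_{m-2}(a,c-2),$$
where any term $z_m(i,j)$ with $i>j$ is zero. Then $\sum_i\beta_i(\Delta_n)\,t^{i+1}=z_n(1,n)$.
\end{corollary}

\begin{proof}
By Definition~\ref{critical}, $z_m(i,j)$ counts the $(i-\frac12,j+\frac12)$-critical permutations in $S_m$ by descents.
\end{proof}

The first values are as follows. For odd $n$, the alternating sums are the tangent numbers $2,16,272,7936$ up to sign, in agreement with the known Euler characteristic \cite{ER}.
$$\begin{array}{c|ccccc}
n&\beta_0&\beta_1&\beta_2&\beta_3&\beta_4\\ \hline
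3&2&&&&\\
4&2&2&&&\\
5&&16&&&\\
6&&24&24&&\\
7&&4&280&4&\\
8&&&624&624&\\
9&&&172&8280&172
\end{array}$$

\begin{corollary}\label{range}
Let $n\ge2$.
\begin{enumerate}
\item Replacing each letter $x$ by $n+1-x$ is an involution on the critical permutations, and it shows that $\beta_i(\Delta_n)=\beta_{n-3-i}(\Delta_n)$.
\item $\beta_i(\Delta_n)\ne0$ exactly when $\frac{n-4}{3}\le i\le\frac{2n-5}{3}$.
\item $\beta_k(\Delta_{3k+4})=\beta_{2k+1}(\Delta_{3k+4})=2^{k+1}$ for all $k\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Reversing the order of the real line interchanges (U) with (D) and preserves (P). It turns $d$ descents into $n-1-d$ descents, which gives (1).

Suppose a critical permutation with $d$ descents uses $p$ steps (P), $u$ steps (U) and $e$ steps (D). Then $d=p+e$ and $n-1=2p+u+e=d+p+u$. A step (U) needs $h<\infty$, so it must directly follow a step (P) or (D). Hence $u\le d$, and $n-1\le3d$.

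Conversely, let $\frac{n-1}{3}\le d\le\frac{n-1}{2}$. Take $d$ steps (P), and follow $n-1-2d$ of them by a step (U). The current interval $(l,h)$ is never empty, so real letters can be chosen to realize these steps. Standardizing gives a critical permutation with $d$ descents. With (1), this proves (2).

If $n-1=3d$, then $p=u=d$, so the steps alternate (P), (U), \dots, (P), (U). The relative order of the letters is then forced, apart from the order within each of the $d$ pairs. This and (1) give (3).
\end{proof}

\section{A perfect matching on $\Delta_n$}\label{match-sec}

This section constructs an acyclic matching in enough generality for Theorem~\ref{lattices}. Recall that a matching on a set of faces pairs faces that differ by one vertex. It is \emph{acyclic} if no directed cycle arises when the matched inclusions point upward and the other codimension one inclusions point downward. Suppose the faces of a complex have an acyclic matching in which the empty face is matched. Then the complex is homotopy equivalent to a CW complex with one base point and one further cell, of the same dimension, for each unmatched face \cite{Fo,Ch}.

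We use two standard ways to obtain acyclic matchings. First, a matching which only adds or removes one fixed vertex is acyclic. Second, suppose the faces are divided into linearly ordered pieces, and a subface never lies in a later piece. Then acyclic matchings on the pieces combine to an acyclic matching. The latter is a form of the Cluster Lemma \cite[Lemma 7.3]{He}.

Let $P$ be a finite graded poset with $\hat0$ and $\hat1$, and let $\lambda$ be an EL-labelling of $P$ by real numbers \cite{Bj1}. Thus each interval has a unique maximal chain with increasing labels, and this chain is lexicographically first.

\begin{definition}\label{exchange}
Call $\lambda$ an \emph{exchange labelling} if no label is repeated along a maximal chain and the following holds in each interval of rank two. If the increasing chain has labels $(a,c)$, then every other maximal chain has labels $(c',a)$ with $c'\ge c$, and $c'=c$ for at least one of them.
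\end{definition}

Assume this from now on. Any maximal chain of an interval can be turned into the increasing one by repeatedly replacing a descent $(c',a)$ with $(a,c)$. Following the labels through these replacements shows:
\begin{itemize}
\item[(E1)] the $k$-th label of the increasing chain is at most the $k$-th smallest label of any maximal chain;
\item[(E2)] its first label is strictly less than that of any maximal chain with a different first edge;
\item[(E3)] its last label is at least the last label of any maximal chain.
\end{itemize}

Let $\lambda^-(x,y)$ and $\lambda^+(x,y)$ be the first and last labels on the increasing chain of $[x,y]$. The minimal faces of the lexicographic shelling are the sets $\{x_1,\dots,x_{k-1}\}$, where $\hat0=x_0<x_1<\dots<x_k=\hat1$ and
$$\lambda^+(x_{j-1},x_j)>\lambda^-(x_j,x_{j+1})\qquad(1\le j<k).$$
By (E2) and (E3) they form a complex, the $h$-complex $\Delta^h(P)$. Filling in increasing chains identifies its faces with the maximal chains of $P$, the vertices being the descents. We write $w_1,w_2,\dots$ for the labels of this maximal chain. For $l\le h$ not among the labels of $P$, let $\F(P;l,h)$ be the set of faces with $l<w_1<h$.

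\begin{theorem}\label{matching}
Let $P$ have rank $m\ge1$ and an exchange labelling. Then $\F(P;l,h)$ has an acyclic matching in which every unmatched face has at least $\frac{m-2}{3}$ descents, and at least $\frac{m-1}{3}$ descents if $h=\infty$. For $P=B_m$ with its standard labelling, the unmatched faces are exactly the $(l,h)$-critical permutations.
\end{theorem}

\begin{proof}
We use induction on $m$. For $m=1$ nothing is matched. Let $m\ge2$. For a given face, let $u$ and $y$ be the elements of ranks one and two on its maximal chain. Call the label pair $(a,c)$ of the increasing chain of $[\hat0,y]$ the \emph{key} of $y$. Divide $\F(P;l,h)$ into the following pieces, in the order listed:
\begin{itemize}
\item for each $u$, the set $D_u$ of faces through $u$ with $w_2<l$, in any order;
\item for each $y$, the set $G_y$ of faces through $y$ with $l<w_2<h$, in lexicographic order of keys;
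\item for each $u$, the set $U_u$ of faces through $u$ with $w_2>h$, in increasing order of $\lambda(\hat0,u)$.
\end{itemize}
Ties are broken arbitrarily. Lemma~\ref{order} will show that a subface never lies in a later piece, so we may match each piece separately.

Discarding the first edge identifies $D_u$ with $\F([u,\hat1];-\infty,l)$ and $U_u$ with $\F([u,\hat1];h,\infty)$, whenever these pieces are nonempty. Both identifications preserve inclusion of faces. Match these pieces by induction.

Now let $G_y$ be nonempty, with key $(a,c)$. Definition~\ref{exchange} gives $l<a<c<h$. Let $u_0$ be the atom on the increasing chain of $[\hat0,y]$, and choose an atom $u_1<y$ whose chain has labels $(c,a)$. If $m=2$, match the chains through $u_0$ and $u_1$. Any other chain has one descent.

If $m\ge3$, a face in $G_y$ is a pair $(u,\tau)$, where $\tau$ is a face of $\Delta^h([y,\hat1])$. Let $b$ be the first label of $\tau$. The vertices of $(u,\tau)$ are those of $\tau$, together with $u$ if $u\ne u_0$, and with $y$ if $b<\lambda(u,y)$. On passing to a subface within $G_y$, the atom $u$ stays fixed or becomes $u_0$, and $b$ does not increase. We may therefore divide $G_y$ further, in this order:
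\begin{enumerate}
\item $u\in\{u_0,u_1\}$ and $b<a$;
\item $u=u_0$ and $a<b<c$;
\item $u=u_1$ and $a<b<c$;
\item $u\in\{u_0,u_1\}$ and $b>c$;
\item for each other $u$ in turn, first $b<a$ and then $b>a$.
\end{enumerate}
In (1) and (4), the faces $(u_0,\tau)$ and $(u_1,\tau)$ differ only in the vertex $u_1$, and we match them. Each remaining piece is a copy of $\F([y,\hat1];l',h')$, where $(l',h')$ is $(a,c)$, $(-\infty,a)$ or $(a,\infty)$. Match these by induction. In each of them, at least one of $u,y$ is a descent.

Consider an unmatched face with $d$ descents. In $D_u$ we have $3d\ge3+(m-3)$, and in $G_y$ we have $3d\ge3+(m-4)$. So $3d\ge m-1$ in both cases. A piece $U_u$ occurs only if $h<\infty$, and there the stronger inductive bound gives $3d\ge m-2$.

In a Boolean algebra there are no pieces of type (5). The pieces $U_u$, the pieces $D_u$, and the pieces of types (2) and (3) then reproduce the rules (U), (D) and (P), respectively.
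\end{proof}

\begin{lemma}\label{order}
In the proof of Theorem~\ref{matching}, a subface which belongs to $\F(P;l,h)$ never lies in a later piece among the $D_u$, $G_y$ and $U_u$.
\end{lemma}

\begin{proof}
We first show that deleting one vertex from $\{x_1<\dots<x_{k-1}\}$ has these effects:
\begin{enumerate}
\item[(i)] $\max(w_1,w_2)$ does not increase;
\item[(ii)] either $u$ is unchanged or $w_1$ strictly decreases;
\item[(iii)] either $y$ is unchanged or its key strictly decreases.
\end{enumerate}
The first two edges can change in only two ways.

Suppose $x_1$ is deleted. The new chain begins with the increasing chain of $[\hat0,x_2]$, and the old $y$ lies in this interval. So (i) follows from (E1), and (ii) from (E2). For (iii), compare the new chain with one that begins with the increasing chain of $[\hat0,y]$. Apply (E2) to the first edge and, if the first edges agree, to the second.

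Suppose instead that $x_1$ is an atom and $x_2$ is deleted. Then $u$ and $w_1$ are unchanged. By (E2), either the second edge is unchanged or $w_2$ strictly decreases. Both faces have $w_1>w_2$, so in both of them $w_2$ is the first entry of the key. This gives (i)--(iii).

Now a subface of a face in $D_u$ either contains $u$ and stays in $D_u$, or has $w_1<l$. By (i) and (iii), a subface of a face in $G_y$ lies in no $U_u$ and in no later $G_{y'}$. By (ii), a subface of a face in $U_u$ lies in no later $U_{u'}$.
\end{proof}

\begin{corollary}
For $n\ge2$, the complex $\Delta_n$ has an acyclic matching with exactly $\beta_i(\Delta_n)$ unmatched faces in each dimension $i$. The unmatched faces are the critical permutations, and they index a basis of $\tilde H_*(\Delta_n,\mathbb Z)$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{matching}. The ranks of the Morse complex equal the Betti numbers, so its differential is zero.
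\end{proof}

\section{Generalizations to other lattices}\label{lattice-sec}

Take $(l,h)=(-\infty,\infty)$ in Theorem~\ref{matching}, with $P$ of rank $n\ge2$. The empty face is then matched, and every unmatched face has dimension at least $\frac{n-4}{3}$. This proves:

\begin{corollary}\label{connected}
If $P$ has rank $n\ge2$ and an exchange labelling, then $\Delta^h(P)$ is $\lfloor\frac{n-5}{3}\rfloor$-connected.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{lattices}]
(1) An $M$-chain $\hat0=m_0<\dots<m_n=\hat1$ is a maximal chain which generates a distributive sublattice together with any other chain. Stanley's labelling is $\lambda(x,y)=\min\{i:y\le x\vee m_i\}$. It is an EL-labelling in which each maximal chain of $L$ is labelled by a permutation of $\{1,\dots,n\}$, and $|\mu(x,y)|$ counts the decreasing maximal chains of $[x,y]$; see \cite{St,Bj1}.

All maximal chains of an interval therefore carry the same set of labels. In an interval of rank two with increasing labels $(a,c)$, every other chain has labels $(c,a)$. There is such a chain because $\mu\ne0$. So $\lambda$ is an exchange labelling, and Corollary~\ref{connected} applies.

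Let $\phi(x)$ be the set of labels on a maximal chain of $[\hat0,x]$. The map $\phi:L\to B_n$ preserves order and rank. A chain of $L$ is a face of $\Delta^h(L)$ if and only if its image is a face of $\Delta_n$.

Since $\mu(\hat0,\hat1)\ne0$, some maximal chain has labels $n,\dots,1$. Together with the $M$-chain it generates a distributive lattice $L'$ of rank $n$. Write $L'$ as the lattice of order ideals of a poset on $\{1,\dots,n\}$, numbered so that $m_i=\{1,\dots,i\}$. The cover which adds $i$ to an ideal then has label $i$. Both $1,\dots,n$ and $n,\dots,1$ are linear extensions of this poset, so it is an antichain. Hence $\phi$ restricts to an isomorphism $L'\cong B_n$, and $\Delta_n$ is a retract of $\Delta^h(L)$. By Corollary~\ref{range}, $\Delta^h(L)$ has nonzero reduced homology in dimension $\lfloor\frac{n-5}{3}\rfloor+1$.

(2) Identify the atoms with $1,2,\dots$ in the given order. Let $\lambda(x,y)$ be the first atom which is below $y$ but not below $x$. This is an EL-labelling \cite{Bj1}, and no label is repeated along a chain. Let $[x,y]$ have rank two and increasing labels $(a,c)$. Then $a$ is the first atom below $y$ and not below $x$, while $c$ is the first atom below $y$ and not below $x\vee a$.

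Let $u\ne x\vee a$ be another element strictly between $x$ and $y$, so that $u\wedge(x\vee a)=x$. Then $a$ is not below $u$, so $\lambda(u,y)=a$. No atom that is below $u$ but not below $x$ can be below $x\vee a$, so $\lambda(x,u)\ge c$. Equality holds for $u=x\vee c$. Thus $\lambda$ is an exchange labelling, and Corollary~\ref{connected} applies again.
\end{proof}

\begin{remark}
The possibility of a dual Morse function for such lattices is raised in \cite[Remark 7.4]{He}. However, the upper bound in Theorem~\ref{hersh} does not extend to them. In the lattice of subspaces of $\mathbb F_q^n$, a permutation with $k$ inversions labels $q^k$ maximal chains. For fixed $n\ge2$ and large $q$, the $h$-complex therefore has more faces of dimension $n-2$ than of dimension $n-3$. So it has nonzero homology in dimension $n-2>\frac{2n-5}{3}$.
\end{remark}

Two problems are not settled here. Corollary~\ref{connected} answers \cite[Question 7.5]{He} only for exchange labellings, and not for all SL-labellings. Also, the maps $\rho_t$ of Section~\ref{null-sec} are special to Boolean algebras, so we have not determined the homotopy type for other lattices.

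\begin{question}
Is the $h$-complex of every lattice in Theorem~\ref{lattices} homotopy equivalent to a wedge of spheres?
\end{question}

\end{document}
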